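\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Scaling Law for\\ Parallel Opportunistic Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shin, Chung, and Lee showed that opportunistic routing in a dense fading network of $n$ nodes serves $M$ source--destination pairs at a constant rate with delay $\Theta(M/\log n)$ and power $\Theta(M^{1-\alpha}(\log n)^{\alpha-2})$. Here $\alpha>2$ is the path-loss exponent, and $M$ scales between $\log n$ and $n^{1/2-\epsilon}$. We give a short, self-contained proof for this whole range and for every fixed decoding threshold. The proof does not control the interference at all receivers simultaneously. One application of Chebyshev's inequality at a single receiver suffices for every type of hop.
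\end{abstract}

\begin{IEEEkeywords}
Delay, multi-user diversity, opportunistic routing, Rayleigh fading, scaling law.
\end{IEEEkeywords}

\section{Introduction}

Gupta and Kumar~\cite{GK} proved that multi-hop relaying among $n$ randomly placed nodes carries a total throughput of order $\sqrt{n/\log n}$. Kulkarni and Viswanath~\cite{KV} obtained the same order by elementary counting on a grid, and El Gamal \emph{et al.}~\cite{EMPS} determined how throughput is exchanged for delay.

Under fading, the best of many independent links is much stronger than a typical one. This multi-user diversity has been used in cellular systems~\cite{KH,SH} and in two-hop relay networks~\cite{CHSP}. Shin, Chung, and Lee~\cite{SCL} applied it to multi-hop networks in which $M$ source--destination (S--D) pairs route opportunistically at the same time. Their main result~\cite[Theorem~1]{SCL} gives throughput $\Omega(M)$ with delay $\Theta(M/\log n)$. At a given delay, the power is smaller by a factor of order $\log n$ than in their non-opportunistic scheme.\footnote{Asymptotic notation refers to $n\to\infty$, and ``whp'' means with probability tending to one. We write $\log$ and $\ln$ for logarithms to the bases $2$ and $e$.}

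The proof in~\cite{SCL}, which is the only one we know, first shows that the interference is small at all $n$ nodes at once. This takes two-sided Chernoff bounds for the number of paths through a cell and a chi-square Chernoff bound for each layer of interfering cells. It also introduces a side condition on the delay. The scaling laws are then extracted from an implicit outage equation, treated in two regimes.

In this paper, we show that simultaneous control is unnecessary. A hop to a relay has polynomially many independent candidate receivers, so it is enough that each sees small interference with probability $1/2$. Only the last hop has a fixed receiver. A packet makes that hop once, so there it is enough that the probability tends to one, however slowly. Chebyshev's inequality gives both facts. The cell size and the power are written down explicitly, and no equation has to be solved.

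The model, the protocol, and the scaling law are due to~\cite{SCL}, but we use none of its lemmas. Several of our steps have precedents. Comparing the best gain and the interference separately with a threshold is the method of Cui \emph{et al.}~\cite{CHSP} for two-hop networks without path loss. Amplifying a constant probability of small interference over many relays appears in the slow-fading analysis of Niesen, Gupta, and Shah~\cite{NGS}. Counting routes by rows and columns follows~\cite{KV}, and summing interference over concentric layers is standard.

Sections~\ref{sec:model} and~\ref{sec:protocol} specify the model and the protocol. Section~\ref{sec:tradeoff} proves the theorem and compares it with the original statement, and Section~\ref{sec:conclusion} concludes. The Appendix proves a converse, on which the theorem does not depend.

\section{System and Channel Models}\label{sec:model}

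The positions of $n$ nodes are independent and uniform in the unit square. From a random pairing of the nodes, $M=M(n)$ active S--D pairs are taken, independently of the positions. Throughout,
\begin{equation}\label{eq:range}
M=\Omega(\log n),\qquad M=O(n^{1/2-\epsilon})
\end{equation}
for a fixed $\epsilon>0$. The $2M$ endpoints are distinct with probability $1-O(M^2/n)\to1$, and we condition on this event. The other $n-2M$ nodes are \emph{relays}. The positions and the pairs together form the \emph{placement}.

The power gain from node $i$ to node $k$ is $r_{ki}^{-\alpha}X_{ki}$, where $r_{ki}$ is their distance and $\alpha>2$. The fading is Rayleigh block fading: the $X_{ki}$ are exponential with mean one, independent across links and time slots. Only receivers know the gains. Every transmitter uses the same power $p$, and the noise power is a constant $N_0>0$. If $i$ transmits and $J$ is the set of other transmitters, the signal-to-interference-and-noise ratio at $k$ is
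\begin{equation}\label{eq:sinr}
\mathrm{SINR}_{ki}=\frac{p\,r_{ki}^{-\alpha}X_{ki}}{N_0+p\sum_{j\in J}r_{kj}^{-\alpha}X_{kj}}.
\end{equation}
Packets have a constant rate $R=\log(1+\eta)$, and $k$ decodes the packet of $i$ when $\mathrm{SINR}_{ki}\ge\eta$.

The delay $D$ is the average number of hops of the $M$ routes, and the power per pair is $P=pD$. The throughput $T$ is the expected number of bits delivered per channel use in the long run (as a lower limit), given the placement.

\section{Routing Protocol}\label{sec:protocol}

We use the protocol of~\cite{SCL} and fix the choices that it leaves arbitrary.

\subsection{Cells and Routes}

The square is divided into $L\times L$ cells, with $L\ge5$. A \emph{frame} has $25$ data slots, one for each value of the cell coordinates modulo $5$. A cell is \emph{active} in its slot, and all its transmitters then send together. As in~\cite{SCL}, relay selection uses reliable short messages in separate slots, which brings the frame to $50$ slots.

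A route follows the row of its source and then the column of its destination, in hops of two or three cells. Any displacement of at least $2$ is a sum of twos and threes. A displacement of $1$ is made as $3-2$ or $-2+3$, one of which fits in the grid since $L\ge5$. A route with fewer than two hops is preceded by a hop of two cells along the row and a hop back. We fix one such cell sequence for each pair. It visits no cell more than twice, so it has at most $4L$ hops. Any two points in consecutive cells of a route are at a distance between $1/L$ and $5/L$.

Each source launches one packet per frame. Each packet makes one hop per frame, and is dropped if that hop fails. Thus each hop of a route carries at most one packet per frame.

\subsection{Opportunistic Relay Selection}

A cell has $n/L^2$ nodes on average, and is cut into $s=\lceil\sqrt n/L\rceil$ sub-cells of equal area. The relays of each sub-cell are divided in advance, as evenly as possible, among the hops that end in its cell. Each hop thereby owns $s$ \emph{shares} of relays, one in each sub-cell. The shares restrict the otherwise arbitrary choice among decoders, so that no relay has two packets to send in one frame.\footnote{Some rule of this kind is needed: a node sending two packets at once would give each an SINR below one.}

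\textbf{Mode 1} applies to all hops but the last two. Any one relay in the hop's shares that decodes the packet becomes its next transmitter. The hop fails if there is none.

\textbf{Mode 2} applies to the last two hops.
\begin{itemize}
\item \emph{Step 1:} One decoder from each of the $s$ shares keeps the packet. The hop fails if some share has no decoder.
\item \emph{Step 2:} The destination probes these $s$ holders, and the one with the largest power gain to it transmits. The hop fails if the destination does not decode.
\end{itemize}
The \emph{candidates} of a hop are its possible receivers: the destination for a last hop, and the relays in its shares otherwise.

\section{Power--Delay--Throughput Trade-off}\label{sec:tradeoff}

\subsection{Opportunistic Routing}

A \emph{design} is a choice of $L\ge5$ and $p$ with
\[
L=\Theta(M/\log n),\qquad p=\Theta(L^{-\alpha}/\log n).
\]
Let $S=32\sum_{d\ge2}d(d-1)^{-\alpha}$, which is finite since $\alpha>2$. In the two lemmas below, $n$ is large, $K=\kappa\ln n$ for a constant $\kappa>0$, and the design satisfies
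\begin{equation}\label{eq:cond}
L\ge e^{1+1/\kappa}\frac MK,\qquad
pL^\alpha\ge\frac{N_0}{K},\qquad
\eta\kappa\le\frac{\epsilon}{4\cdot5^\alpha(S+2)}.
\end{equation}
By~\eqref{eq:range}, we have $n^{\epsilon/2}\le s\le2\sqrt n/L$. The first lemma concerns only the placement.

\begin{lemma}\label{lem:placement}
The following hold whp.
\begin{itemize}
\item[(a)] At most $4K$ hops start, and at most $4K$ hops end, in any cell.
\item[(b)] Every share has at least $n^{\epsilon/2}$ relays.
\item[(c)] $L/20\le D\le4L$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Let $b=\lceil K\rceil$. A given row contains $b$ or more sources with probability at most
\[
\binom Mb L^{-b}\le\left(\frac{eM}{bL}\right)^b\le e^{-b/\kappa}\le\frac1n.
\]
The same holds for the destinations in a column. Since $2L/n\to0$, whp every cell lies on at most $2K$ routes. Each of them visits it at most twice.

(b) Cut every sub-cell into $\lceil n^{2\epsilon/3}\rceil$ boxes of equal area. There are $Q=O(n^{1-\epsilon/3})$ boxes in all, so the probability that some box has no relay is at most $Qe^{-(n-2M)/Q}\to0$. If every box has a relay and (a) holds, each share has at least $\lfloor n^{2\epsilon/3}/(4K)\rfloor\ge n^{\epsilon/2}$ relays.

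(c) The S--D distances are independent and identically distributed, with mean at least the mean horizontal distance $1/3$. Their average thus exceeds $1/4$ whp. A hop covers at most $5/L$, so $D\ge L/20$. Every route has at most $4L$ hops.
\end{IEEEproof}

The second lemma concerns only the fading.

\begin{lemma}\label{lem:hop}
Fix a placement satisfying (a) and (b), and let $\rho=\exp(-n^{\epsilon/4}/2)$. Given all earlier slots, a packet's next hop fails with probability at most $\rho+S/K$ if it is the last hop, and at most $s\rho$ otherwise.
\end{lemma}

\begin{IEEEproof}
Condition also on all gains of the current slot except those into the candidates of this hop. This determines the set $J$ of other transmitters. Indeed, the transmitter of another packet depends on the current slot only if that packet is on its last hop. It then depends only on the gains into its own destination, which is not one of our candidates. The gains into our candidates remain independent exponentials, and no holder of our packet belongs to $J$.

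For a candidate $k$, define the normalized interference
\[
Y_k=\sum_{j\in J}w_jX_{kj},\qquad w_j=(Lr_{kj})^{-\alpha}.
\]
In one coordinate, the cell of $k$ differs from every active cell by $2$ or $3$ modulo $5$. Each active cell is therefore at a max-norm distance of $d\ge2$ cells from it. There are at most $8d$ cells at distance $d$. Each has at most $4K$ transmitters, and these satisfy $Lr_{kj}\ge d-1$. Hence $w_j\le1$ and $\sum_jw_j\le SK$, so the mean $\sum_jw_j$ and the variance $\sum_jw_j^2$ of $Y_k$ are both at most $SK$. Call $k$ \emph{quiet} if $Y_k\le(S+1)K$. By Chebyshev's inequality,
\begin{equation}\label{eq:quiet}
\Pr\{k\text{ is not quiet}\}\le S/K\le1/2.
\end{equation}

Call the link from a holder $i$ to $k$ \emph{strong} if $X_{ki}\ge(\epsilon/4)\ln n$, which has probability $n^{-\epsilon/4}$. A transmission over a strong link to a quiet candidate is decoded, since \eqref{eq:sinr} and \eqref{eq:cond} give
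\[
\mathrm{SINR}_{ki}\ge\frac{5^{-\alpha}X_{ki}}{K+Y_k}\ge\frac{\epsilon}{4\cdot5^\alpha(S+2)\kappa}\ge\eta.
\]

Suppose that the hop is not the last. Each candidate is quiet and has a strong link with probability at least $n^{-\epsilon/4}/2$, independently of the other candidates, because all these events involve disjoint sets of gains. A given share thus has no decoder with probability at most $(1-n^{-\epsilon/4}/2)^{n^{\epsilon/2}}\le\rho$. In either mode, the hop succeeds if all $s$ shares have a decoder.

The last hop fails only if the destination is not quiet or none of the $s$ holders has a strong link to it. The probability of this is at most $S/K+(1-n^{-\epsilon/4})^s\le S/K+\rho$.
\end{IEEEproof}

We can now prove the scaling law of~\cite[Theorem~1]{SCL}.

\begin{theorem}\label{thm:main}
Let $\alpha>2$ and let $M$ satisfy~\eqref{eq:range}. For every constant $\eta>0$ there is a design, and for every design there is a constant $\eta>0$, such that opportunistic routing achieves
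\[
P=\Theta\left(\frac{M^{-\alpha+1}}{(\log n)^{-\alpha+2}}\right),\qquad
D=\Theta\left(\frac{M}{\log n}\right),\qquad
T=(1-o(1))\frac{RM}{50}
\]
whp. In particular, $PMD^{\alpha-2}=\Theta(1)$ and $T=\Omega(M)$. Moreover, whp the placement is such that each packet of each pair is delivered with probability $1-O(1/\log n)$.
\end{theorem}

\begin{IEEEproof}
Given $\eta$, choose $\kappa$ small enough for the third inequality in~\eqref{eq:cond}, and put
\[
L=\max\left\{5,\left\lceil e^{1+1/\kappa}M/K\right\rceil\right\},\qquad p=\frac{N_0}{KL^\alpha}.
\]
This is a design because $M=\Omega(\log n)$. Given a design instead, choose $\kappa$ large enough for the first two inequalities, and then $\eta$ small enough for the third.

In both cases the lemmas apply. Fix a placement as in Lemma~\ref{lem:placement}. Then $D=\Theta(L)$ and $P=pD=\Theta(L^{1-\alpha}/\log n)$, which are the stated orders. Summing the bounds of Lemma~\ref{lem:hop} along a route, a packet is lost with probability at most
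\[
4Ls\rho+\rho+\frac SK\le9\sqrt n\,\rho+\frac SK=O\left(\frac1{\log n}\right).
\]
Each source launches one packet of rate $R$ every $50$ slots, which gives $T$.
\end{IEEEproof}

By Markov's inequality, all but $o(M)$ of the $M$ packets launched in any given frame arrive whp. The throughput bound therefore also holds for the realized number of deliveries.

\subsection{Comparison with the Original Statement}

Besides \eqref{eq:range}, $\alpha>2$, and a constant rate, the statement in~\cite{SCL} has two hypotheses. The first normalizes the mean interference and is expressed there as $PMD^{\alpha-2}=\Theta(1)$. Every design satisfies it, and the mean interference at a candidate is at most $pL^\alpha SK=O(1)$. The second is the side condition
\begin{equation}\label{eq:side}
D=o\left(n^{-1}\delta^{M/D}\right)
\end{equation}
for a small constant $\delta>1$, which pays for a union bound over all nodes. We did not use it. Theorem~\ref{thm:main} gives a constant rate for every design, including those that satisfy~\eqref{eq:side}. It also covers every threshold, including the value $\eta=1$ analyzed in~\cite{SCL}.

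One may also prescribe both $\eta$ and $L=\Theta(M/\log n)$. Take $\kappa$ and $p$ as in the first case of the proof. Split the pairs evenly into a constant number $G$ of groups with $L\ge e^{1+1/\kappa}\lceil M/G\rceil/K$, and let the groups use the frames in turn. The lemmas apply to each group. Thus $T$ is divided by $G$, and all three orders are unchanged.

Finally, the derivation in~\cite{SCL} can be read as saying that its hypotheses force the orders of $D$ and $P$. The following converse, proved in the Appendix, covers that reading.

\begin{proposition}\label{prop:converse}
For $\eta,\gamma>0$ there is a constant $C=C(\alpha,\eta,\gamma)$ with the following property. Under the protocol of Section~\ref{sec:protocol}, with any $L\ge5$ and $p>0$, whp the inequality $T\ge\gamma RM/50$ implies $M/D\le C\ln n$.
\end{proposition}

Condition~\eqref{eq:side} gives $M/D\ge\ln n/\ln\delta$ for large $n$. Together with $T=\Omega(M)$, it therefore forces $D=\Theta(M/\log n)$, and the normalization then determines the order of $P$. The proposition also shows that $\delta$ cannot be arbitrarily close to one when $\eta$ and $\gamma$ are fixed. Some relation among the constants, such as~\eqref{eq:cond}, is thus unavoidable.

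\section{Conclusion}\label{sec:conclusion}

The logarithmic gain of parallel opportunistic routing comes from one comparison. With $\Theta(M/\log n)$ cells per side, the normalized interference at a typical receiver can be made a small multiple of $\ln n$, while the best of polynomially many fading gains is a fixed multiple of $\ln n$. Relay selection avoids the atypical receivers on every hop but the last, so a variance bound is all that the interference requires.

\appendix[Proof of Proposition~\ref{prop:converse}]

We bound the number of successful hops per frame from above and from below. The upper bound uses the usual Rayleigh success probability, as in~\cite{SH,CHSP}.

Let $a=\eta5^{-\alpha}$ and $q=\lceil2\ln n/\ln(1+a)\rceil$. Consider a packet whose cell sends more than $q$ packets in the current slot, and condition as in the proof of Lemma~\ref{lem:hop}. Let $J'\subseteq J$ consist of $q$ other transmitters in that cell. All nodes of the cell are at a distance between $1/L$ and $5/L$ from any candidate $k$. Decoding from a holder $i$ therefore requires $X_{ki}\ge a\sum_{j\in J'}X_{kj}$, which has probability
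\[
E\Bigl[\exp\Bigl(-a\sum_{j\in J'}X_{kj}\Bigr)\Bigr]=(1+a)^{-q}\le n^{-2}.
\]
At most $n$ packets are sent in a frame, and each has at most $n$ possible links. Cells sending more than $q$ packets thus contribute at most one successful hop per frame in expectation. The remaining cells contribute at most $qL^2$.

Now let $u=\sqrt{\gamma/(4\pi)}$. An S--D distance is at most $u$ with probability at most $\gamma/4$, so whp at most $\gamma M/2$ pairs are this close. If $T\ge\gamma RM/50$, the other pairs deliver at least $\gamma M/2$ packets per frame on long-run average. Each of these packets needs at least $uL/5$ successful hops. Hence
\[
\frac{\gamma uML}{10}\le qL^2+1,
\qquad\text{so}\qquad
\frac ML\le\frac{10(q+1)}{\gamma u}.
\]
The proof of Lemma~\ref{lem:placement}(c) is valid for every $L\ge5$ and gives $D\ge L/20$ whp. Since $q=O(\ln n)$, the proposition follows.

\end{document}
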